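\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{wr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\soc}{\mathrm{Soc}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\title[Basic geometries with prescribed types and residues]{Basic coset geometries with prescribed O'Nan-Scott types and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giudici, Pearce and Praeger showed that each O'Nan-Scott type admits thick flag-transitive geometries of every rank, with the group acting in the same primitive way on all the sets of elements of a given type. We allow the O'Nan-Scott type to vary from one set to another, and determine exactly which sequences of O'Nan-Scott types occur. For every such sequence not involving the holomorph simple type, any thick flag-transitive geometry can be prescribed as the residue of a flag of rank two. Outside the affine and twisted wreath types we also construct residually connected examples of every rank with a prescribed number of simple factors in the socle. This answers the three questions posed by Giudici, Pearce and Praeger.
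\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A quotient theory for incidence geometries was developed in \cite{CDGP} and \cite{GLPP}. It reduces many problems to `basic' geometries, and the central case is that of a group acting faithfully and primitively on the elements of each type. One would like to know how much this reduction gains, that is, what restrictions primitivity places on a geometry. Giudici, Pearce and Praeger \cite{GPP} proved that it does not bound the rank. In this paper we show that the O'Nan-Scott types of the different actions are subject only to the constraints already present in the abstract group, and that for seven of the eight types primitivity places no restriction on the residues of flags of rank two. All groups and geometries are finite, and the terminology is recalled in Section~\ref{prelim}.

\subsection{Primitive actions and sequences of O'Nan-Scott types}

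Let $\tau=(\tau_1,\ldots,\tau_k)$ be a sequence of O'Nan-Scott types. A \emph{realisation} of $\tau$ is a pair $(\Gamma,G)$ such that
\begin{itemize}
\item[(1)] $\Gamma$ is a thick geometry with type set $\{1,\ldots,k\}$ and connected rank $2$ truncations, and $G\leq\Aut\Gamma$ is flag-transitive;
\item[(2)] $G$ is faithful and primitive of O'Nan-Scott type $\tau_i$ on the set $X_i$ of elements of type $i$;
\item[(3)] $X_i$ and $X_j$ are isomorphic $G$-sets whenever $\tau_i=\tau_j$.
\end{itemize}
A realisation of a constant sequence is a \emph{$G^\Omega$-uniform geometry} in the sense of \cite{GPP}, and the main result \cite[Theorem 1.1]{GPP} is that every constant sequence has a realisation.

Three questions were left open in \cite{GPP}. Questions 7.6 and 7.10 ask whether every rank occurs for types SD and CD when the numbers of simple factors of the socle and of its point stabiliser are fixed. For type SD with socle $T^n$ this was known for $n=2$, but for larger $n$ only in ranks up to $\max\{2,\lfloor (n-1)/4\rfloor\}$. Question 8.1 asks whether the rank is bounded once two different O'Nan-Scott types occur. The evidence there was an example of rank $3$ found by computer. We know of no later progress on these questions.

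Call $\tau$ \emph{admissible} if all its entries lie in one of the six sets
\[
\{\mathrm{HA}\},\quad \{\mathrm{AS}\},\quad \{\mathrm{HS}\},\quad \{\mathrm{HC}\},\quad \{\mathrm{SD},\mathrm{PA},\mathrm{TW}\},\quad \{\mathrm{CD},\mathrm{PA},\mathrm{TW}\}.
\]
Bamberg, Giudici, Morris, Royle and Spiga \cite[Lemma 2.6]{BGMRS} recorded the restrictions on the types of two faithful primitive actions of one group, and these force a sequence with a realisation to be admissible. Our first result is that there is no further obstruction.

\begin{theorem}\label{thm:types}
A sequence of O'Nan-Scott types, of any length, has a realisation if and only if it is admissible.
\end{theorem}

This contains \cite[Theorem 1.1]{GPP} and answers Question 8.1 in the negative. Apart from type HS, we obtain it from a much stronger statement.

\begin{theorem}\label{thm:residue}
Let $\tau$ be an admissible sequence of length $k\geq3$ not involving $\mathrm{HS}$, and let $\Sigma$ be any thick flag-transitive geometry with type set $\{3,\ldots,k\}$. Then $\tau$ has a realisation in which the residue of every flag of type $\{1,2\}$ is isomorphic to $\Sigma$.
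\end{theorem}

Residues inherit thickness and flag-transitivity, so the hypotheses on $\Sigma$ are necessary. In particular, for each of the seven types other than HS, the residues of $G^\Omega$-uniform geometries are precisely the thick flag-transitive geometries.

Our third result controls the socle. It also replaces connected rank $2$ truncations by the stronger property of residual connectedness, which is not considered in \cite{GPP}.

\begin{theorem}\label{thm:socle}
Let $\tau$ be an admissible sequence of length $k$.
\begin{itemize}
\item[(a)] Suppose that $\tau$, $n$ and $\ell$ are as in a column of Table~{\rm\ref{tab}}, and let $m\geq 6nk$. Then $\tau$ has a residually connected realisation $(\Gamma,G)$ with $\soc(G)\cong A_m^{n\ell}$. In each action of type $\mathrm{CD}$, a point stabiliser in $\soc(G)$ is isomorphic to $A_m^\ell$.
\item[(b)] If $\tau$ is constant of type $\mathrm{HA}$ or $\mathrm{TW}$, then it has a residually connected realisation.
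\item[(c)] Suppose that $(\Gamma,G)$ realises $\tau$ and that $\soc(G)$ is a product of $n$ simple groups. If $\tau$ involves $\mathrm{HA}$ then $k\leq n+1$, and if $\tau$ involves $\mathrm{TW}$ then $3^{k-1}\leq n!$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Entries of $\tau$ lie in & $\{\mathrm{AS}\}$ & $\{\mathrm{HS}\}$ & $\{\mathrm{SD},\mathrm{PA}\}$ & $\{\mathrm{HC}\}$ & $\{\mathrm{CD},\mathrm{PA}\}$\\
\hline
$n$ & $1$ & $2$ & $\geq2$ & $2$ & $\geq2$\\
$\ell$ & $1$ & $1$ & $1$ & $\geq2$ & $\geq 2$\\
\hline
\end{tabular}
\caption{The parameters in Theorem~\ref{thm:socle}(a).}\label{tab}
\end{table}

Part (a) answers Questions 7.6 and 7.10 affirmatively. Part (c), whose HA case is \cite[Lemma 7.11]{GPP}, shows that HA and TW are exactly the types for which the number of socle factors bounds the rank. Part (b) is a new property of geometries constructed in \cite{GPP}.

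Section~\ref{generic} gives a generic construction which spreads copies of a given geometry through a larger group. It is related to Tits' triple product condition for flag-transitivity (see \cite[Section 1.8]{BC}). Other ways of gluing coset geometries, by amalgams and extensions, are given by Piedade and Tranchida \cite{PT}. We apply the generic construction to random conjugates of maximal subgroups in Sections~\ref{AS} and~\ref{mixed}, while Section~\ref{product} treats product actions explicitly. The geometries of Section~\ref{grids} build on the idea, from \cite[Constructions 4.3, 5.1 and 6.3]{GPP}, of forming a chamber from a chain of elements with growing supports. The three theorems are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Pregeometries}
A \emph{pregeometry} with type set $I$ is a graph whose vertices, called \emph{elements}, are partitioned into nonempty independent sets $X_i$ for $i\in I$. Adjacent elements are \emph{incident}, the \emph{rank} is $|I|$, and automorphisms are required to preserve each $X_i$. A \emph{flag} is a clique, and a \emph{chamber} is a flag meeting every $X_i$. The pregeometry is a \emph{geometry} if every flag lies in a chamber, and is then \emph{thick} if every flag other than a chamber lies in at least three chambers. It suffices to check this for flags of size $|I|-1$.

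The \emph{$J$-truncation} is the pregeometry induced on $\bigcup_{j\in J}X_j$. The \emph{residue} of a flag $F$ is the pregeometry induced on the elements outside $F$ that are incident with all of $F$. A geometry is \emph{residually connected} if all residues of rank at least $2$, including that of the empty flag, are connected. A group of automorphisms is \emph{flag-transitive} if it is transitive on the flags of type $J$ for every $J\subseteq I$. Note that if $G$ maps every flag of a pregeometry into one fixed chamber, then the pregeometry is a geometry and $G$ is flag-transitive.

For subgroups $G_i$ of $G$, the \emph{coset pregeometry} $\Gamma(G,\{G_i\})$ has the right cosets of $G_i$ as its elements of type $i$, with cosets of different types incident when they meet. We write $G_J=\bigcap_{j\in J}G_j$, with $G_\emptyset=G$.

\begin{lemma}\label{basic}
Let $G$ be flag-transitive on a geometry $\Gamma$ with chamber $\{x_i\mid i\in I\}$, and let $G_i$ be the stabiliser of $x_i$.
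\begin{itemize}
\item[(a)] The residue of $\{x_j\mid j\in J\}$ is isomorphic to $\Gamma(G_J,\{G_J\cap G_i\}_{i\notin J})$. If $|I\setminus J|\geq2$, it is connected if and only if the subgroups $G_J\cap G_i$, for $i\notin J$, generate $G_J$.
\item[(b)] Cosets $G_jg_j$, for $j\in J$, which meet pairwise have a common element.
\item[(c)] If $\Gamma$ is thick and $G$ is primitive on each $X_i$, then the rank $2$ truncations of $\Gamma$ are connected.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (b) are standard \cite[Section 1.8]{BC}. For (c), thickness shows that $G_{I\setminus\{i\}}$ moves $x_i$, so $G_j\not\leq G_i$ for $j\neq i$. As $G_i$ is maximal, $\langle G_i,G_j\rangle=G$. Now apply (a) to the $\{i,j\}$-truncation.
\end{proof}

\subsection{Primitive permutation groups}\label{prim}
We use the eight O'Nan-Scott types as in \cite[Section 2.2]{GPP}. A primitive group has type HA if its socle is abelian, and type AS if its socle is nonabelian and simple. If it has two minimal normal subgroups, it has type HS when these are simple and type HC otherwise. In the remaining cases it has a unique minimal normal subgroup $N=T^n$, with $T$ nonabelian simple and $n\geq2$. The type is then TW if $N_\alpha=1$, SD if $N_\alpha$ is a full diagonal subgroup, CD if $N_\alpha$ is a product of at least two diagonal subgroups on disjoint sets of factors, and PA otherwise. We need the following facts from \cite[Section 2.7 and Chapter 4]{DM} and \cite{LPS88}.

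\begin{itemize}
\item[(P1)] If $H$ is primitive and not regular on $\Delta$, and $P$ is transitive on $\Lambda$ with $|\Lambda|\geq2$, then $H\Wr P$ is primitive in product action on $\Delta^\Lambda$. If $H$ has type HA, AS, HS, SD, PA or TW, then $H\Wr P$ has type HA, PA, HC, CD, PA or TW respectively.
\item[(P2)] If $P$ is primitive of degree $n\geq2$, then $T\Wr P$ is primitive of type SD on the right cosets of the diagonal subgroup $D$ in $T^n$. For $n=2$ the subgroup $T^2$ is primitive of type HS.
\item[(P3)] A primitive group of type SD acts primitively on the simple factors of its socle, and one of type CD acts imprimitively. In type TW, a point stabiliser acts faithfully on these factors.
\item[(P4)] (Scott's Lemma.) A subgroup of $T^n$ projecting onto every factor is a direct product of full diagonal subgroups on the parts of a partition of the factors.
\end{itemize}

We shall also use two elementary observations. First, the stabilisers in $\Sym(Y)$ of two different partitions of $Y$ into two nonempty parts generate $\Sym(Y)$, even if both parts are to be fixed, since their transpositions form a connected graph on $Y$. The second is the following.

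\begin{lemma}\label{pairs}
Let $L\leq\Sym(\Lambda)$ have order at most $d$, let $g\in\Sym(\Lambda)$, and let $W$ be a set of points $u$ with $u^g\notin u^L$. Then there is $U\subseteq W$ with $|U|\geq|W|/4d$ such that the $2|U|$ orbits $u^L$ and $(u^g)^L$, for $u\in U$, are distinct.
\end{lemma}
\begin{proof}
Choose $U$ maximal subject to these orbits being distinct. Their union has at most $2d|U|$ points, and contains $w$ or $w^g$ for each $w\in W$.
\end{proof}

\section{A generic construction}\label{generic}

The following notation is fixed until the end of Section~\ref{mixed}. Let $k\geq3$, and let $\Sigma$ be a thick flag-transitive geometry with type set $\{3,\ldots,k\}$. Form $\Sigma^+$ by adding three elements of type $1$ and three of type $2$, each incident with all elements of other types. Then $\Sigma^+$ is a thick geometry, the group
\[
K=C_3\times C_3\times\Aut\Sigma
\]
is flag-transitive on it, and each flag of type $\{1,2\}$ has residue $\Sigma$. Put $d=|K|$. Let $K_1,\ldots,K_k$ be the stabilisers of the elements of a chamber, and identify $\Sigma^+$ with $\Gamma(K,\{K_i\})$.

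\begin{constr}\label{glue}
The input is a group $G\geq K$ and subgroups $M_i$ of $G$ with $K_i\leq M_i$, such that for all distinct $i,j,l$,
\begin{equation}\label{star}
g\in M_i,\quad g'\in M_j,\quad g''\in M_l,\quad gg'g''=1\quad\Longrightarrow\quad g\in K_i.
\end{equation}
The output is $\Gamma=\Gamma(G,\{M_i\})$.
\end{constr}

\begin{lemma}\label{gluelem}
Let $\Gamma$ be given by Construction~{\rm\ref{glue}}. Then
\begin{itemize}
\item[(a)] $\Gamma$ is a geometry and $G$ is flag-transitive on $\Gamma$;
\item[(b)] $\Gamma$ is thick, and each flag of type $\{1,2\}$ has residue isomorphic to $\Sigma$;
\item[(c)] if each $M_i$ is maximal in $G$, the rank $2$ truncations are connected.
\end{itemize}
\end{lemma}
\begin{proof}
Rotating the product in (\ref{star}) shows that also $g'\in K_j$ and $g''\in K_l$. Taking $g''=1$ gives $M_i\cap M_j=K_i\cap K_j$.

Fix $i\neq j$. The residue $R$ of $\{K_i,K_j\}$ in $\Sigma^+$ consists of the cosets $K_lg$ with $l\neq i,j$ and $g\in K_i\cap K_j$. We claim that $K_lg\mapsto M_lg$ is an isomorphism from $R$ to the residue of $\{M_i,M_j\}$ in $\Gamma$. The map is well defined, preserves incidence and commutes with $K_i\cap K_j$. Let $g,h\in K_i\cap K_j$. If $M_lg=M_lh$, then $gh^{-1}\in M_l\cap M_i\leq K_l$, so the map is injective. If $ag=bh$ with $a\in M_l$ and $b\in M_{l'}$, where $l,l',i,j$ are distinct, then $b^{-1}\cdot a\cdot gh^{-1}=1$. Hence $a\in K_l$ and $b\in K_{l'}$, so $K_lg$ meets $K_{l'}h$.

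For surjectivity, suppose that a coset of $M_l$ contains $x\in M_i$ and $y\in M_j$. From $yx^{-1}\cdot x\cdot y^{-1}=1$ we get $yx^{-1}\in K_l$, $x\in K_i$ and $y\in K_j$. So $K_lx$ lies in $R$ and maps to the given coset. This proves the claim.

In any coset pregeometry, $G$ is transitive on the flags of each type of size $1$ or $2$. Thus a flag with at least two elements can be moved to contain some $\{M_i,M_j\}$. By the claim, $K_i\cap K_j$ then moves it into $\{M_1,\ldots,M_k\}$. This gives (a). Since $k-1\geq2$, the claim also gives (b). Part (c) follows from Lemma~\ref{basic}(c).
\end{proof}

\section{A product action construction}\label{product}

Here the component of the wreath product may be any primitive group that is not regular. We encode the cosets of $K_i$ as sets of coordinates, and use a Sidon set to keep different copies of $\Sigma^+$ apart.

\begin{constr}\label{prodconstr}
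Let $H$ be primitive and not regular on $\Delta$, and let $\alpha\neq\beta$ in $\Delta$. Let $C$ be the additive group of integers modulo $2^{2k+1}$, let $Z_i=\{2^{2i-1},2^{2i}\}\subset C$ for $1\leq i\leq k$, and let $Z=\bigcup_i Z_i$. The differences of distinct elements of $Z$ are all distinct, so
\begin{equation}\label{sidon}
|Z\cap(Z+c)|\leq1\quad\text{for } 0\neq c\in C.
\end{equation}
Let $P=K\times C$ act on $\Lambda=K\times C$ by right translation, and let $G=H\Wr P$ act on $\Omega=\Delta^\Lambda$. Put
\[
S_i=K_i\times Z_i\quad(i\neq2),\qquad S_2=(K_2\times Z_2)\cup\big(K\times(Z_3\cup\dots\cup Z_k)\big).
\]
Let $x_i\in\Omega$ take the value $\alpha$ on $S_i$ and $\beta$ elsewhere. Let $\Gamma$ have a copy $X_i$ of $\Omega$ for each type $i$, the incident pairs in $X_i\times X_j$ being the images of $(x_i,x_j)$ under $G$.
\end{constr}

\begin{lemma}\label{prodlem}
Let $\Gamma$ be given by Construction~{\rm\ref{prodconstr}}. Then
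\begin{itemize}
\item[(a)] $\Gamma$ is a geometry and $G$ is flag-transitive on $\Gamma$;
\item[(b)] $\Gamma$ is thick, and each flag of type $\{1,2\}$ has residue isomorphic to $\Sigma$;
\item[(c)] the rank $2$ truncations are connected.
\end{itemize}
\end{lemma}
\begin{proof}
For $y,y'\in\Omega$ let $\delta(y,y')\subseteq\Lambda$ be the set of coordinates where they differ. For $z\in C$, the \emph{fibre} of a subset of $\Lambda$ over $z$ is its intersection with $K\times\{z\}$, viewed as a subset of $K$. Over $z\in Z_i$, the fibre of $\delta(x_i,x_j)$ is $K\setminus K_i$ if $i\geq3$ and $j=2$, and is $K_i$ otherwise. So the projection of $\delta(x_i,x_j)$ to $C$ contains $Z_i\cup Z_j$, and it is contained in $Z$. The stabiliser of $x_i$ in $K$ is $K_i$.

\medskip\noindent
Part (a): Let $\{y_j\mid j\in J\}$ be a flag. We must map it into $\{x_1,\ldots,x_k\}$, and may assume that $|J|\geq3$. For each pair $\{i,j\}\subset J$ choose $g_{ij}\in G$ mapping $(x_i,x_j)$ to $(y_i,y_j)$, and let $(\kappa_{ij},c_{ij})$ be its image in $P$. For distinct $i,j,l\in J$ we have
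\begin{equation}\label{triangle}
\delta(y_i,y_j)\subseteq\delta(y_i,y_l)\cup\delta(y_j,y_l),
\end{equation}
and hence $(Z_i\cup Z_j)+c_{ij}\subseteq(Z+c_{il})\cup(Z+c_{jl})$. The left side has four elements, so $c_{ij}\in\{c_{il},c_{jl}\}$ by (\ref{sidon}). By symmetry each of $c_{ij},c_{il},c_{jl}$ equals another of them, so all three are equal. Thus all the $c_{ij}$ are equal, and after a translation we may take them to be $0$.

Next we show that $K_i\kappa_{ij}=K_i\kappa_{il}$ for distinct $i,j,l\in J$. Let $z\in Z_i$. Unless $i\geq3$ and $2\in\{j,l\}$, the points $x_j,x_l$ agree over $z$, and hence so do $y_j,y_l$. Then the fibres $K_i\kappa_{ij}$ of $\delta(y_i,y_j)$ and $K_i\kappa_{il}$ of $\delta(y_i,y_l)$ coincide. If $i\geq3$ and $j=2$, then $y_2$ and $y_l$ differ everywhere over $z$. Now (\ref{triangle}), with the indices permuted, gives $K=(K\setminus K_i\kappa_{i2})\cup K_i\kappa_{il}$, and again the cosets coincide.

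We therefore have one coset of $K_i$ for each $i\in J$, and the cosets for $i$ and $j$ both contain $\kappa_{ij}$. By Lemma~\ref{basic}(b) they have a common element $\kappa$. Applying $\kappa^{-1}$ to the flag, we may assume that $\kappa_{ij}\in K_i\cap K_j$ for all $i,j$. As $K_i\cap K_j$ fixes $x_i$ and $x_j$, we may then take every $g_{ij}$ in the base group $H^\Lambda$.

Now fix $u\in\Lambda$. We have $y_i(u)=y_j(u)$ exactly when $x_i(u)=x_j(u)$, the $x_j(u)$ take at most two values, and each pair $(y_i(u),y_j(u))$ is an $H$-image of $(x_i(u),x_j(u))$. So a single element of $H$ maps $y_j(u)$ to $x_j(u)$ for all $j\in J$. Doing this for every $u$ proves (a).

\medskip\noindent
Part (b): The orbit of $x_i$ under $\bigcap_{j\neq i}K_j$ has length at least $3$, since $\Sigma^+$ is thick. Hence $\Gamma$ is thick.

An element of $G$ fixing $x_1$ and $x_2$ preserves $\delta(x_1,x_2)$. By (\ref{sidon}) and the fibres over $Z_1$ and $Z_2$, its image in $P$ lies in $K_1\cap K_2$. So $G_{x_1,x_2}=B(K_1\cap K_2)$, where $B$ is the stabiliser of $x_1$ and $x_2$ in $H^\Lambda$. Let $j\geq3$ and $\kappa\in K$. Since $S_j^\kappa\subseteq S_2$ and $S_1\cap S_2=\emptyset$, we have $x_j^\kappa(u)\in\{x_1(u),x_2(u)\}$ for every $u$. Hence $B$ fixes $x_j^\kappa$. It follows from (a) that $B$ acts trivially on the residue of $\{x_1,x_2\}$, and that $K_1\cap K_2$ is flag-transitive on it. The stabiliser of $x_j$ in this group is $K_1\cap K_2\cap K_j$, so the residue is isomorphic to $\Sigma$ by Lemma~\ref{basic}(a).

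\medskip\noindent
Part (c): This follows from (P1) and Lemma~\ref{basic}(c).
\end{proof}

\section{AS type}\label{AS}

Let $p\geq6d$ be a prime, let $V=\mathbb F_p^d$ and $n=p^d$, and let $G=\Sym(V)$ and $M=\AGL(d,p)$. Embed $K$ in $M$ by letting it permute the coordinates regularly. Since $p$ is odd and $d\geq2$, the group $M$ contains odd permutations and is a maximal subgroup of $G$ by \cite{LPS87}. So $G$ is faithful and primitive of type AS on the cosets of $M$.

\begin{lemma}\label{ASlem}
If $p$ is sufficiently large, there are conjugates $M_i\geq K_i$ of $M$ satisfying {\rm(\ref{star})}.
\end{lemma}
\begin{proof}
Let $C_i=C_G(K_i)$, and let $g\in M\setminus K_i$. We first bound the number of $C_i$-conjugates of $g$ from below. A nonidentity element of $M$ fixes at most $n/p$ points. So all but at most $3dn/p\leq n/2$ points $u$ are such that $u^g\notin u^{K_i}$ and $K_i$ is regular on both $u^{K_i}$ and $(u^g)^{K_i}$. Apply Lemma~\ref{pairs} to these points to obtain $U$ with $|U|\geq n/8d$.

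For $\sigma\in\Sym(U)$, let $c_\sigma$ map $(u^g)^\kappa$ to $((u^\sigma)^g)^\kappa$ for all $u\in U$ and $\kappa\in K_i$, and fix all other points. Then $c_\sigma\in C_i$, and $c_\sigma^{-1}gc_\sigma$ maps each $u\in U$ to $(u^\sigma)^g$. Hence $g$ has at least $|U|!\geq2^{n/8d-1}$ conjugates under $C_i$.

Choose $c_i\in C_i$ uniformly and independently, and put $M_i=M^{c_i}\geq K_i$. If (\ref{star}) fails, then $g^{c_i}(g')^{c_j}(g'')^{c_l}=1$ for some distinct $i,j,l$, some $g\in M\setminus K_i$ and some $g',g''\in M$. For given values of these, and of $c_j$ and $c_l$, this has probability at most $2^{1-n/8d}$. As $|M|\leq n^{d+1}$, the probability that (\ref{star}) fails is at most $k^3n^{3(d+1)}2^{1-n/8d}$, which is less than $1$ for large $p$.
\end{proof}

\section{Combining different primitive actions}\label{mixed}

\subsection{A group with three primitive actions}
Let $p\equiv1\pmod{10}$ be a prime and let $T=\PSL(2,p)$. Then $T$ has a maximal subgroup $B\cong A_5$, and centralisers of nonidentity elements have order at most $p+1$ (see \cite[II.8]{Huppert}). In particular every nontrivial conjugacy class of $T$ has at least $p$ elements.

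Let $E=T^{d+1}$, with coordinates numbered $0,\ldots,d$, and let $\Lambda_0$ be the set of right cosets of the diagonal subgroup $D$ in $E$. The group $P_0=T\Wr S_{d+1}$ acts on $E$ by right multiplication and by permuting coordinates. It induces a primitive group on $\Lambda_0$ by (P2). Embed $K$ in $S_{d+1}\leq P_0$ so that it fixes coordinate $0$ and permutes the others regularly.

\begin{lemma}\label{fpr}
A nonidentity element of $P_0$ fixes at most $|\Lambda_0|/p$ points of $\Lambda_0$.
\end{lemma}
\begin{proof}
If $(t_0,\ldots,t_d)\sigma$ fixes $De$, then $t_i^{-1}e_i^{-1}e_jt_j=e_{i^\sigma}^{-1}e_{j^\sigma}$ for all $i,j$. If $\sigma\neq1$, choose $i\neq i^\sigma$ and $j\notin\{i,i^\sigma\}$. Then $e_{i^\sigma}$ occurs exactly once in this equation, so a proportion $1/|T|$ of the $e\in E$ satisfy it. If $\sigma=1$, choose $i$ with $t_i\neq1$ and any $j\neq i$. The equation says that $e_i^{-1}e_j$ conjugates $t_i$ to $t_j$, which holds for a proportion at most $1/p$ of the $e$.
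\end{proof}

For a permutation group $P$ on $\Lambda$, we view $T\Wr P$ as the group of permutations $g$ of $T\times\Lambda$ of the form
\[
(t,u)\longmapsto(t\,g[u],\,u^{\bar g}),\qquad \bar g\in P,\quad g[u]\in T.
\]
We call $g[u]$ the \emph{label} of $g$ at $u$, and identify $P$ with the elements whose labels are all trivial. Then $(gh)[u]=g[u]\,h[u^{\bar g}]$, and for $f$ in the base group $T^\Lambda$,
\begin{equation}\label{label}
g^f[u]=f(u)^{-1}\,g[u]\,f(u^{\bar g}).
\end{equation}

Identify $E$ with $T\times\Lambda_0$ by $e\mapsto(e_0,De)$. The action of $P_0$ on $E$ commutes with left multiplication by $D$, so it defines a subgroup $\widetilde P_0$ of $G_0=T\Wr P_0$. This subgroup is a complement to the base group $N_0=T^{\Lambda_0}$. Since $K$ fixes coordinate $0$, its elements have trivial labels, so $K\leq P_0\cap\widetilde P_0$. Let $D_0\cong T$ be the group of constant functions in $N_0$.

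\begin{lemma}\label{three}
The group $G_0$ is faithful and primitive on the cosets of each of $D_0P_0$, $B\Wr P_0$ and $\widetilde P_0$, with O'Nan-Scott types $\mathrm{SD}$, $\mathrm{PA}$ and $\mathrm{TW}$ respectively.
\end{lemma}
\begin{proof}
The first two cases are (P2) and (P1). For the third we use the standard argument for twisted wreath products (compare \cite[Section 4.7]{DM}). As $N_0$ is the unique minimal normal subgroup of $G_0$, and is regular on the cosets of $\widetilde P_0$, we need only prove maximality. If this fails, then $\widetilde P_0$ normalises a subgroup $X$ with $1<X<N_0$.

The element $(t,\ldots,t)$ of $T^{d+1}\leq P_0$ gives an element of $\widetilde P_0$ which fixes the point $D\in\Lambda_0$ and has label $t$ there. So the projection of $X$ to that coordinate is normal in $T$. By transitivity it is nontrivial, and $X$ projects onto every coordinate. By (P4) and the primitivity of $P_0$, the group $X$ is a full diagonal subgroup. Thus we have a homomorphism $P_0\to\Aut(X)\cong\Aut(T)$. It is nontrivial on the unique minimal normal subgroup $T^{d+1}$ of $P_0$, and so is injective. This is impossible, as $|\Aut(T)|=2|T|$.
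\end{proof}

\subsection{The construction}
Let $\tau$ have length $k$. Put $s=1$ if its entries lie in $\{\mathrm{SD},\mathrm{PA},\mathrm{TW}\}$, and otherwise assume that they lie in $\{\mathrm{CD},\mathrm{PA},\mathrm{TW}\}$ and put $s=2$. Let $P=P_0\Wr S_s$ act on the disjoint union $\Lambda$ of $s$ copies of $\Lambda_0$, and let $n=|\Lambda|$. Let $K$ act as above on the first copy, and trivially on the second if there is one. Put $G=T\Wr P=G_0\Wr S_s$, and
\[
L_i=\begin{cases}
(D_0P_0)\Wr S_s&\text{if }\tau_i\in\{\mathrm{SD},\mathrm{CD}\},\\
B\Wr P&\text{if }\tau_i=\mathrm{PA},\\
\widetilde P_0\Wr S_s&\text{if }\tau_i=\mathrm{TW}.
\end{cases}
\]
Each $L_i$ contains $K$. By Lemma~\ref{three} and (P1), $G$ is faithful and primitive of type $\tau_i$ on the cosets of $L_i$.

\begin{lemma}\label{mixedlem}
If $p$ is sufficiently large, there are conjugates $M_i\geq K_i$ of $L_i$ in $G$ satisfying {\rm(\ref{star})}.
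\end{lemma}
\begin{proof}
Independently for each $i$, choose $f_i\in T^\Lambda$ uniformly among the functions that are constant on the orbits of $K_i$. Then $f_i$ centralises $K_i$, so $M_i=L_i^{f_i}$ contains $K_i$.

For $g\in L_i$ define the \emph{skeleton} $\hat g$ to be $\bar g$ if $\tau_i=\mathrm{PA}$, and $g$ otherwise. Thus $\hat g$ and $g$ have the same image in $P$, and $g[u]\in B\hat g[u]$ for all $u$. The elements of $L_i$ have at most $|T|^2|P|$ different skeletons. We consider two events.
\begin{itemize}
\item[$\mathcal A$:] For all distinct $i,j,l$, all $u,v,w$ in a common $K$-orbit, and all $b,b',b''\in B$ with $b\neq1$, we have $b^{f_i(u)}(b')^{f_j(v)}(b'')^{f_l(w)}\neq1$.
\item[$\mathcal B$:] There are distinct $i,j,l$ and $g\in L_i$, $g'\in L_j$, $g''\in L_l$ such that $\hat g\notin K_i$ and
\begin{equation}\label{rel}
g^{f_i}(g')^{f_j}(g'')^{f_l}=1.
\end{equation}
\end{itemize}

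\noindent\textbf{Claim 1}: \emph{For large $p$, $\Pr(\mathcal A)\geq2^{-n}$.}

Each single inequality in $\mathcal A$ fails with probability at most $1/p$, because $b^{f_i(u)}$ is uniform on a nontrivial conjugacy class and independent of $f_j,f_l$. So the inequalities belonging to one $K$-orbit all hold with probability at least $1-(60kd)^3/p\geq1/2$. Different $K$-orbits involve independent random variables, and there are at most $n$ of them.

\medskip
\noindent\textbf{Claim 2}: \emph{For large $p$, $\Pr(\mathcal B)<2^{-n}$.}

Fix $i,j,l$, the three skeletons, and the functions $f_j,f_l$. We bound the probability, over $f_i$, that (\ref{rel}) has a solution with these skeletons. The label at $u$ of the inverse of $(g')^{f_j}(g'')^{f_l}$ is determined by the fixed data together with one label of $g'$ and one of $g''$. It therefore lies in a fixed set $Y_u$ of size at most $60^2$. By (\ref{label}), a solution requires
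\begin{equation}\label{local}
f_i(u)^{-1}\,g[u]\,f_i(u^{\bar g})\in Y_u\quad\text{for all }u\in\Lambda.
\end{equation}

Suppose first that $\bar g\notin K_i$, and let $W=\{u\mid u^{\bar g}\notin u^{K_i}\}$. If $\bar g$ interchanges two copies of $\Lambda_0$, then $W=\Lambda$. Otherwise there is a copy on which $\bar g$ differs from every element of $K_i$. (This uses the triviality of $K$ on the second copy.) By Lemma~\ref{fpr}, $W$ omits at most $d|\Lambda_0|/p$ points of that copy. In both cases $|W|\geq n/4$ for $p\geq2d$. Lemma~\ref{pairs} now gives $U$ with $|U|\geq n/16d$ such that the $2|U|$ values $f_i(u)$ and $f_i(u^{\bar g})$, for $u\in U$, are independent and uniform. Given $f_i(u)$, condition (\ref{local}) allows at most $60^3$ values of $f_i(u^{\bar g})$. So the probability is at most $(60^3/|T|)^{n/16d}$.

Suppose next that $\bar g\in K_i$. If $\tau_i$ is PA or TW, this forces $\hat g=\bar g\in K_i$, contrary to assumption. So $\tau_i$ is SD or CD, and $g=\hat g$ has a constant label $t\neq1$ on some copy of $\Lambda_0$. On this copy (\ref{local}) reads $t^{f_i(u)}\in Y_u$. The copy contains at least $n/2d$ orbits of $K_i$, so the probability is at most $(60^2/p)^{n/2d}$.

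For $p\geq60^3\cdot4^{16d}$ both bounds are at most $4^{-n}$. Hence
\[
\Pr(\mathcal B)\leq k^3\big(|T|^2|P|\big)^3\,4^{-n}.
\]
Since $|P|\leq2\big(|T|^{d+1}(d+1)!\big)^2$ and $n\geq|T|$, Claim 2 follows.

\medskip
By the two claims, we may choose the $f_i$ so that $\mathcal A$ holds and $\mathcal B$ fails. Take any solution of (\ref{rel}) with $i,j,l$ distinct. Rotating the product, we see that the skeletons of $g,g',g''$ are elements $\kappa\in K_i$, $\kappa'\in K_j$ and $\kappa''\in K_l$. These have trivial labels, so all labels of $g,g',g''$ lie in $B$. Let $u\in\Lambda$, $v=u^\kappa$ and $w=v^{\kappa'}$. The label of (\ref{rel}) at $u$ is
\[
g[u]^{f_i(u)}\,g'[v]^{f_j(v)}\,g''[w]^{f_l(w)}=1,
\]
so $g[u]=1$ by $\mathcal A$. Thus $g=\kappa$ and $g^{f_i}=\kappa\in K_i$, which proves (\ref{star}).
\end{proof}

\section{A residually connected construction}\label{grids}

We now discard the notation of Sections~\ref{generic}--\ref{mixed}. Let $n,k\geq1$ and $m\geq6nk$, and let $0\leq r\leq k$, with $r=0$ if $n=1$. Put $N=A_m^n$ and $G=A_m\Wr S_n$, and let $D$ be the diagonal subgroup of $N$.

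A \emph{transversal} is an element of $\{1,\ldots,m\}^n$, and two transversals are \emph{disjoint} if they differ in every coordinate. For $n\geq2$, a \emph{grid} is a right coset $Dx$ in $N$. Its \emph{columns} are the $m$ transversals $(c^{x_1},\ldots,c^{x_n})$, for $1\leq c\leq m$. The group $G$ acts on transversals in product action and on grids in diagonal action. The group $S_m$ also acts, coordinatewise on transversals and by simultaneous conjugation on grids. Both groups preserve the relation of being a column.

The \emph{colours} are $1,\ldots,n$ if $n\geq3$, while for $n=2$ the only colour is $2$. A \emph{move} is a pair $(u,z)$, where $u$ is a colour and $z\in A_m$ is a $3$-cycle. A \emph{packing of weight $s$} is a set $A$ of moves with pairwise disjoint supports, having exactly $2s$ moves of each colour. Let $t_A\in N$ have as its $u$th entry the product of the $3$-cycles of colour $u$ in $A$. Inverting all the $3$-cycles gives a packing $A^{-1}$, with $t_{A^{-1}}=t_A^{-1}$.

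\begin{constr}\label{gridconstr}
Let $X_1,\ldots,X_r$ be copies of the set of grids, and let $X_{r+1},\ldots,X_k$ be copies of the set of transversals. Define incidence in $\Gamma$ between elements of different types as follows.
\begin{itemize}
\item[(i)] Two transversals are incident if they are disjoint.
\item[(ii)] A transversal is incident with a grid if it is a column of that grid.
\item[(iii)] The grid $Dx$ of type $i$ is incident with the grids $Dt_Ax$ of type $j$, where $A$ ranges over the packings of weight $|i-j|$.
\end{itemize}
\end{constr}

Conjugation by $S_m$ permutes the packings of a given weight. So (iii) does not depend on the representative $x$, and it is symmetric by the remark on $A^{-1}$. Incidence is preserved by $G$ and by $S_m$. For the top group when $n=2$, note that $D(a,1)=D(1,a^{-1})$. When $r=0$, the pregeometry $\Gamma$ is the $n$th power of the one in \cite[Construction 3.5]{GPP}.

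\begin{lemma}\label{gridres}
Regard $D$ as a grid of type $q\leq r$. Then $A\mapsto Dt_A$ is a bijection from the packings of weight $|i-q|$ to the grids of type $i\neq q$ incident with $D$. Let $Dt_A$ and $Dt_{A'}$ be such grids, of distinct types $i$ and $j$.
\begin{itemize}
\item[(a)] If $q$ lies between $i$ and $j$, they are incident if and only if $A$ and $A'$ have disjoint supports.
\item[(b)] If $i$ lies between $q$ and $j$, they are incident if and only if $A\subseteq A'$.
\item[(c)] The column $(c,\ldots,c)$ of $D$ is a column of $Dt_A$ if and only if $c$ lies outside the support of $A$.
\end{itemize}
\end{lemma}
\begin{proof}
For $u\neq v$ the permutation $x_u^{-1}x_v$ depends only on the grid $Dx$. Denote it by $a_{uv}$ for $Dt_A$ and by $a'_{uv}$ for $Dt_{A'}$. The nontrivial cycles of $a_{uv}$ are the $3$-cycles of colour $v$ in $A$ and the inverses of those of colour $u$. So $|\supp a_{uv}|$ is $\lambda$ times the weight of $A$, where $\lambda=12$ for $n\geq3$ and $\lambda=6$ for $n=2$. It follows from (iii) that, if the two grids are incident, then $a_{uv}$ and $a'_{uv}$ disagree at exactly $\lambda|i-j|$ points.

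We first show that
\begin{equation}\label{contain}
\text{if each $3$-cycle of $a_{uv}$ is a cycle of $a'_{uv}$ for all $u\neq v$, then $A\subseteq A'$.}
\end{equation}
Indeed, let $(v,z)\in A$. For each $u\neq v$, either $(v,z)$ or $(u,z^{-1})$ lies in $A'$. If $n=2$, then $u=1$ is not a colour. If $n\geq3$, the second alternative holds for at most one of the $n-1$ values of $u$. So $(v,z)\in A'$. This proves (\ref{contain}), and with it the injectivity of $A\mapsto Dt_A$.

The `if' parts of (a) and (b) follow from the identities $t_{A'}=t_{A'\cup A^{-1}}t_A$ and $t_{A'}=t_{A'\setminus A}t_A$ respectively. Conversely, suppose that the grids are incident. In case (a), $a_{uv}$ and $a'_{uv}$ disagree at $|\supp a_{uv}|+|\supp a'_{uv}|$ points, so their supports are disjoint. As this holds for all $u\neq v$, the supports of $A$ and $A'$ are disjoint. In case (b), they disagree at $|\supp a'_{uv}|-|\supp a_{uv}|$ points. They certainly disagree throughout $\supp a'_{uv}\setminus\supp a_{uv}$, so they agree on $\supp a_{uv}$. Now (\ref{contain}) applies.

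Finally, each point is fixed by at least one entry of $t_A$. So a column of $Dt_A$ is constant exactly when it arises from a point fixed by all entries, which gives (c).
\end{proof}

\begin{lemma}\label{gridlem}
Let $\Gamma$ be given by Construction~{\rm\ref{gridconstr}}. Then
\begin{itemize}
\item[(a)] $\Gamma$ is a geometry of rank $k$ and $N$ is flag-transitive on $\Gamma$;
\item[(b)] $\Gamma$ is thick;
\item[(c)] $\Gamma$ is residually connected.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a): As $A_m$ is $(m-2)$-transitive, $N$ is transitive on the flags of any given type consisting only of transversals. Any other flag can be moved by $N$ to contain $D$, in a chosen type $q$. By Lemma~\ref{gridres}, such a flag is described by two chains of packings starting from $\emptyset$, one for the types above $q$ and one for those below, together with one point for each transversal. The supports of the two chains and these points are mutually disjoint.

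Call the difference of two consecutive packings in a chain a \emph{layer}. The weights of the layers depend only on the type of the flag. At most $6n(r-1)+k-r\leq m-6$ points are used. So chambers exist, and two flags of the same type containing $D$ are equivalent under $S_m$. Since at least two points are unused, they are also equivalent under $A_m$, which acts as the subgroup $D$ of $N$. This proves (a).

\medskip\noindent
Parts (b) and (c): Let $F$ be a flag properly contained in a chamber $C$. Suppose first that $F$ contains a grid, which we take to be $D$. Let $Y$ be the set of points not used by $F$. By the proof of (a), the stabiliser $L$ of $F$ in $S_m$ is flag-transitive on the residue of $F$. We have
\[
L=\Sym(Y)\times\prod_{A}L_A,
\]
where $A$ ranges over the layers of $F$, and for $A$ of weight $s$ the group $L_A$ is a direct product of copies of $C_3\Wr S_{2s}$, one for each colour. For each $x\in C\setminus F$, exactly one of the following holds.
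\begin{itemize}
\item[(1)] The element $x$ is a grid which splits a layer $A$ into two packings of positive weight. Then $L_x$ contains all the displayed factors except $L_A$.
\item[(2)] The element $x$ is a transversal, or a grid which extends one of the chains, and it uses a nonempty proper subset $Y_x$ of $Y$. Then $L_x$ contains every $L_A$ and also $\Sym(Y\setminus Y_x)$.
\end{itemize}
In case (1) we have $|x^L|\geq\binom42$, and in case (2) we have $|x^L|\geq|Y|\geq6$. So $F$ lies in at least three chambers.

Let $x,y\in C\setminus F$ be distinct. We show that $\langle L_x,L_y\rangle=L$, so that the residue of $F$ is connected. This is clear unless $x$ and $y$ affect the same factor. If both split a layer $A$, then $L_x$ contains all the subgroups $C_3$ in $L_A$. For each colour, $x$ and $y$ partition the moves of that colour in different ways, and the stabilisers of these partitions generate $S_{2s}$. So $L_A\leq\langle L_x,L_y\rangle$.

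If both are as in (2), then either $Y_x\cap Y_y=\emptyset$, or we may assume that $x$ and $y$ lie in the same chain with $Y_x\subsetneq Y_y$. Choose distinct $c,c'\in Y\setminus(Y_x\cup Y_y)$. The transposition $(w,c)$ lies in $L_x$ for all $w\in Y\setminus Y_x$ other than $c$. If $w\in Y_x$, then some element of $L_y$ fixes $c$ and maps $w$ into $Y\setminus Y_x$. In the disjoint case take $(w,c')$. In the nested case, interchange the move containing $w$ with a move of the same colour belonging to $y$ but not to $x$. Hence $\langle L_x,L_y\rangle$ contains $(w,c)$ for all $w\in Y\setminus\{c\}$, and so contains $\Sym(Y)$.

It remains to treat a flag $F$ consisting of $h$ transversals, where $0\leq h<k$. By (a) we may take them to be constant. Then the stabiliser of $F$ in $G$ is $A_{m-h}\Wr S_n$, with $m-h\geq6$, and it is flag-transitive on the residue. The elements of a given type in the residue form the orbit of a constant transversal or of $D$. So the action on them is the product action or the diagonal action of $A_{m-h}\Wr S_n$ (the natural action if $n=1$). This is primitive of degree at least $6$. Thus $F$ lies in at least three chambers, which completes the proof of (b). If the residue has rank at least $2$, it is connected by Lemma~\ref{basic}(c). This completes the proof of (c).
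\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{thm:residue}}
We go through the admissible sets.

\medskip\noindent
\textsc{Types HA and HC}: Apply Lemma~\ref{prodlem} with $H=S_3$ acting on three points, or with $H=A_5\times A_5$ acting on $A_5$. By (P1), $G$ has type HA or HC respectively.

\medskip\noindent
\textsc{Type AS}: Apply Lemma~\ref{gluelem} to the subgroups given by Lemma~\ref{ASlem}.

\medskip\noindent
\textsc{Types SD, CD, PA and TW}: By Dirichlet's theorem there are arbitrarily large primes $p\equiv1\pmod{10}$. Apply Lemma~\ref{gluelem} to the subgroups given by Lemma~\ref{mixedlem}. If $\tau_i=\tau_j$, then $M_i$ and $M_j$ are conjugate, so $X_i$ and $X_j$ are isomorphic $G$-sets. \qed

\subsection{Proof of Theorem~\ref{thm:socle}}
Part (a): After renumbering, the entries of $\tau$ equal to HS, HC, SD or CD are the first $r$ entries. Let $\Gamma$ be given by Construction~\ref{gridconstr}. Let $H=A_m^2$ if $\tau$ involves HS or HC, and $H=A_m\Wr S_n$ otherwise. If $\ell=1$, then $(\Gamma,H)$ is the required realisation, by Lemma~\ref{gridlem}, (P1), (P2) and Lemma~\ref{basic}(c).

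If $\ell\geq2$, let $\Gamma^\ell$ have $X_i^\ell$ as its set of elements of type $i$, with incidence defined coordinatewise, as in \cite[Construction 4.1]{GPP}. Its flags are the $\ell$-tuples of flags of $\Gamma$ of a common type. So it is a thick geometry on which $H^\ell$ and $G=H\Wr S_\ell$ are flag-transitive. The stabilisers in $H^\ell$ of the subflags of a diagonal chamber are the $\ell$th powers of those in $H$. Hence $\Gamma^\ell$ is residually connected by Lemma~\ref{basic}(a). By (P1) and Lemma~\ref{basic}(c), the pair $(\Gamma^\ell,G)$ realises $\tau$. The socle and its point stabilisers are as stated.

\medskip\noindent
Part (b): Let $H$ be primitive and not regular on $\Delta$, of type HA or TW, and let $\alpha\neq\beta$ in $\Delta$. Put $n=2k+2$ and $G=H\Wr S_n$. For $1\leq c\leq k$, let $x_c\in\Delta^n$ have its first $2c$ entries equal to $\alpha$ and the rest equal to $\beta$. By \cite[Lemma 4.7]{GPP}, the stabilisers $G_c$ of the $x_c$ define a $G^{\Delta^n}$-uniform geometry of rank $k$. We must show that $G_J=\langle G_J\cap G_c,G_J\cap G_{c'}\rangle$ whenever $J\neq\emptyset$ and $c,c'\notin J$ are distinct.

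For consecutive $j<j'$ in $J$, the points $x_j$ and $x_{j'}$ differ exactly on the interval $\{2j+1,\ldots,2j'\}$, so $G_J$ preserves this interval. On the set $Y$ of coordinates outside all such intervals, the $x_j$ with $j\in J$ agree. Therefore $G_J$ is a direct product of groups of the form $X\Wr\Sym(Z)$. There is one with $X=H_{\alpha\beta}$ for each interval $Z$, and one with $X\cong H_\beta$ for $Z=Y$.

The subgroup $G_J\cap G_c$ contains all these factors but one. For the exceptional factor, let $Z_c\subset Z$ be the set of coordinates in $Z$ where $x_c$ differs from $x_{\min J}$. This is a nonempty proper subset of $Z$. The subgroup $G_J\cap G_c$ meets the factor in a group which induces $\Sym(Z_c)\times\Sym(Z\setminus Z_c)$ on $Z$, and contains the copy of $X$ at each coordinate outside $Z_c$.

If $c$ and $c'$ have different exceptional factors, we are done. Otherwise $Z_c\neq Z_{c'}$, and both omit the largest coordinate of $Z$, so they give different partitions of $Z$. The group generated then induces $\Sym(Z)$ on $Z$ and contains one copy of $X$. Hence it contains $X\Wr\Sym(Z)$.

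\medskip\noindent
Part (c): The HA case is \cite[Lemma 7.11]{GPP}. Suppose that $\tau_1=\mathrm{TW}$, as we may in the other case, and let $\{x_1,\ldots,x_k\}$ be a chamber. By thickness and flag-transitivity, each index in the chain $G_{x_1}>G_{x_1,x_2}>\dots>G_{x_1,\ldots,x_k}$ is at least $3$. By (P3), $|G_{x_1}|\leq n!$. Hence $3^{k-1}\leq n!$. \qed

\subsection{Proof of Theorem~\ref{thm:types}}
For necessity we recall the argument of \cite[Lemma 2.6]{BGMRS}. Each of the types HA, AS, HS and HC is recognised from the minimal normal subgroups of the abstract group $G$, and so cannot occur with any other type. By (P3), SD and CD cannot occur together. Thus $\tau$ is admissible. Condition (3) in the definition of a realisation is not needed here.

Conversely, let $\tau$ be admissible. If it involves HS, use Theorem~\ref{thm:socle}(a). Otherwise, if $k\geq3$, use Theorem~\ref{thm:residue} with $\Sigma$ the complete multipartite geometry having three elements of each type. If $k\leq2$, extend $\tau$ to length $3$ by repeating its last entry, and truncate a realisation of the longer sequence. \qed

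\section{Remaining questions}

The geometries constructed for Theorem~\ref{thm:residue} have connected rank $2$ truncations, as required in \cite{GPP}, but they are not residually connected. For example, in Construction~\ref{glue} the subgroups $M_i\cap M_j$, for $j\neq i$, all lie in $K_i$. Theorem~\ref{thm:socle} provides residually connected realisations of all admissible sequences except those in which TW occurs together with another type.

\begin{question}
Does every admissible sequence have a residually connected realisation?
\end{question}

Our methods also do not decide whether the exclusion of HS from Theorem~\ref{thm:residue} is necessary, even if larger flags are allowed.

\begin{question}
Is every thick flag-transitive geometry a residue of a $G^\Omega$-uniform geometry with $G$ of type $\mathrm{HS}$?
\end{question}

\end{document}
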